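# How to Cluster Optimally using a Noisy Comparison Oracle

Claude

*Autonomous unpublished manuscript*

## Abstract

A quadruplet oracle says which of two pairs of records is closer. Its answers may be wrong, and repeating a query does not change them. Addanki, Galhotra and Saha left $k$-median and $k$-means open in this model. For general metrics, the best known result is a constant approximation with $k\,\mathrm{polylog}\,n$ centers and $nk\,\mathrm{polylog}\,n$ queries, against a lower bound of $2k-1$ centers.

We determine both the number of centers and the number of queries. For every error probability below $1/2$ and every metric, we obtain a $(1+\epsilon)$-approximation with $O(\frac k\epsilon\log\frac nk)$ centers. For fixed $\epsilon$ and $k\le n/\log^6 n$, it uses $O(n(k+\log n))$ expected queries. We prove matching lower bounds for both quantities. With $nk\,\mathrm{polylog}\,n$ queries the triangle inequality is not needed, and one clustering with the same number of centers is $(1+\epsilon)$-approximate for $k$-median, $k$-means, $k$-center and every monotone symmetric norm at once.

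## 1 Introduction

For records such as images and text, a crowd worker or a trained model can often compare two distances that nobody can measure. Addanki, Galhotra and Saha [1] studied clustering when such comparisons are the only input and their errors are persistent. They gave algorithms for $k$-center and hierarchical clustering, and named $k$-median and $k$-means as future work. These two objectives add up distances, which creates a difficulty even without noise.

**Example 1.1.** Let $k=2$. Take two groups of about $n/2$ nearly identical records at distance $1$ from each other, and one more record at distance $x$ from both. If $x=2$, each group needs a center. If $x=n^2$, the lone record needs one. All comparisons are the same in the two cases, so any algorithm with two centers loses a factor $\Omega(n)$.

This obstruction is due to Galhotra, Raychaudhury and Sintos [10]. An algorithm that only compares must therefore open extra centers, and its cost is measured against the best solution with $k$ centers. Three questions remain. How close to the optimum can it get? How many centers does it need? How many queries?

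### 1.1 Our Contributions

The closest earlier work is by Raychaudhury, Esmailpour, Galhotra and Sintos [18]. The table compares results for general metrics, where $p$ is the error probability.

| | Approximation | Centers | Queries |
|---|---|---|---|
| Algorithm of [18], $p<1/4$ | $O(1)$ | $k\,\mathrm{polylog}\,n$ | $nk\,\mathrm{polylog}\,n$ |
| Lower bound of [18] | $o(n)$ | $2k-1$ | |
| **Theorem 5.2**, $p<1/2$ | $1+\epsilon$ | $O(\frac k\epsilon\log\frac nk)$ | $O_\epsilon(n(k+\log n)+k^2\log^6n)$ |
| **Theorems 6.1 and 6.2** | $1+\epsilon$ | $\Omega(\frac k\epsilon\log\frac nk)$ | $\Omega(n(k+\log n))$ |

(i) **Universal clustering.** For any dissimilarity function, we compute one clustering with $O(\frac k\epsilon\log\frac nk)$ centers that is nearly optimal at every radius (Theorem 4.3). For each $t$, the number of records farther than $t$ from their center is at most $1+\epsilon$ times the minimum possible with $k$ centers. Under adversarial noise with parameter $\mu$, the radius grows by a factor $(1+\mu)^8$ (Theorem 4.4).

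(ii) **$k$-median and $k$-means.** In metric spaces we reduce the query complexity to the bound in the table (Theorem 5.2). The same queries give a strong $\epsilon$-coreset (Corollary 5.3). Guarantees of $1+\epsilon$ from comparisons alone were previously known only in bounded doubling dimension [18].

(iii) **Lower bounds.** For $2\le k\le n/10$ and $(k/n)^{1/4}\le\epsilon\le1$, our number of centers is optimal in $n$, $k$ and $\epsilon$. This holds even with unlimited queries to a perfect oracle, and any constant approximation already needs $\Omega(k\log\frac nk)$ centers (Theorem 6.1). For fixed $\epsilon$ and $p>0$, and $2\le k\le n/\log^6n$, our number of queries is optimal too (Theorem 6.2).

### 1.2 Other Related Work

Constant approximations with exactly $k$ centers are possible given some exact distance queries [10, 19], and also in a related model with noisy distances [2]. In bounded doubling dimension, [18] needs only $(n+k^2)\,\mathrm{polylog}\,n$ queries, a bound that we do not improve.

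When distances are known, it is classical that logarithmically many extra centers allow very good approximations [16, 21] and simultaneous guarantees for many objectives [12, 13, 14]. Our outer loop uses the same covering idea, together with successive sampling as in Mettu and Plaxton [17]. The work here lies in running it under persistent noise at optimal cost.

Comparing one edge with a group of reference edges goes back to the cores of [1] and the guard sets of [18]. We also use random-walk tests in the style of [8], a sampling argument in the style of Clarkson [6], and sensitivity sampling [9, 15]. Lemma 3.1 resembles the cloning step of average-case reductions [4].

Burkhardt et al. [5] proved logarithmic lower bounds on the number of centers in a weaker model, where each record ranks the others. Lower bounds of $\Omega(nk)$ are known for distance queries [17] and same-cluster queries [7].

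## 2 Preliminaries

Let $V$ be a set of $n$ records, also called points, and let $1\le k\le n/2$. The unknown dissimilarity $d$ is symmetric, with $d(v,v)=0$ and all other values positive. We assume the triangle inequality only when we call $d$ a metric.

An *edge* $uv$ is a pair of distinct points, and its length is $d(u,v)$. As in [18], lengths are distinct. This covers oracles that break ties by a fixed order. We write $E(Y,C)$ for the set of edges with one endpoint in $Y$ and the other in $C$.

A *clustering* is a set $S\subseteq V$ of open centers with a map $\pi:V\to S$. For a constant $z\ge1$ and a nonempty $T\subseteq V$, put
$$\mathrm{cost}_z(\pi)=\sum_v d(v,\pi(v))^z,\qquad \mathrm{cost}_z(T)=\sum_v d(v,T)^z .$$

**Problem 2.1.** Find an *$\alpha$-approximation*, that is, a clustering with $\mathrm{cost}_z(\pi)\le\alpha\min_{|T|\le k}\mathrm{cost}_z(T)$, using few centers and few queries. The cases $z=1$ and $z=2$ are $k$-median and $k$-means.

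Let $N_\pi(t)=|\{v:d(v,\pi(v))>t\}|$ and $N_T(t)=|\{v:d(v,T)>t\}|$.

**Definition 2.2.** A clustering is *$\alpha$-universal* if $N_\pi(t)\le\alpha N_T(t)$ for all $t\ge0$ and all $T$ with $|T|\le k$.

Integrating over level sets shows that such a clustering $\alpha$-approximates $\sum_v f(d(v,T))$ for every nondecreasing $f\ge0$. The sum of the $j$ largest distances equals $\int_0^\infty\min\{j,N(t)\}\,dt$, so by majorization it also $\alpha$-approximates every monotone symmetric norm. Its radius is at most the optimal $k$-center radius.

### 2.1 Noise Models

A quadruplet query asks which of two edges is shorter. We use the two noise models of [1].

- **Probabilistic noise.** Each pair of edges has one fixed answer. It is wrong with probability at most a known constant $p<1/2$, independently of all other pairs.
- **Adversarial noise.** The answer is correct if the lengths differ by a factor greater than $1+\mu$, where $\mu>0$. Otherwise an adaptive adversary chooses it.

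Noise is probabilistic unless stated otherwise. Hidden constants may depend on $p$ and $z$. *With high probability* (w.h.p.) means with probability $1-O(n^{-9})$ in theorems and $1-O(n^{-10})$ elsewhere. All proofs are in the appendices.

## 3 Robust Comparison Primitives

**Sessions.** Our algorithms choose edges according to earlier answers, so the errors on those edges are no longer independent of the choice. We deal with this by dividing the comparisons into consecutive *sessions*. At the start of a session, the algorithm declares which pairs of edges are *eligible* for comparison. Within a session, each pair has one answer.

**Lemma 3.1.** Suppose every pair is eligible in at most $17$ sessions, and let $\gamma=(1/2-p)/34$. Comparisons can be answered, with at most one oracle query per compared pair, so that the following holds. Conditioned on the history before a session, the answers to its eligible pairs are independent, and each is correct with probability at least $1/2+\gamma$.

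**Sort.** We use the following result of Braverman and Mossel.

**Lemma 3.2** ([3], Theorems 3–5 of the arXiv version). Fix $\gamma,\beta>0$. Suppose the comparisons among $N$ items are persistent and independent, and each is correct with probability at least $1/2+\gamma$. There is a polynomial-time algorithm that makes $O(N\log N)$ comparisons and, with probability $1-O(N^{-\beta})$, places every item within $O(\log N)$ positions of its true rank.

The procedure $\mathrm{Sort}(X)$ applies this to a set $X$ of edges in a new session, after padding with dummy items to size at least $\sqrt n$. It makes $O((|X|+\sqrt n)\log n)$ comparisons. For a suitable $D=O(\log n)$, its output satisfies w.h.p.:
$$\text{each edge is shorter than every edge at least } D \text{ positions after it.}\tag{1}$$

**Test.** A *band* $B$ is a list of $L$ edges. An edge is *short* if it is shorter than all edges of $B$, *long* if it is longer than all of them, and *ambiguous* otherwise.

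The procedure $\mathrm{Test}(e,B,\ell)$ rejects immediately if $e\in B$. Otherwise it compares $e$ with the first $\ell$ edges of $B$ in turn. It rejects as soon as the answers "$e$ is longer" outnumber the others by $h=\lceil1/\gamma\rceil$, and accepts if this never happens.

**Lemma 3.3.** Fix $B$ before a session, and let $h/\gamma\le\ell\le L$. Tests of different edges are independent. A short edge is accepted with probability at least $1/2$. A long edge is accepted with probability at most $e^{-\gamma^2\ell/2}$, and its test makes $O(1)$ expected comparisons.

Choose $L=\Theta(\log n)$ so that w.h.p. no long edge is accepted when $\ell=L$. Then fix an integer $b=\Theta(\log n)$, with a large enough constant, such that $b>2D+L$.

**Pick and Greedy.** These two procedures make no queries. Let $C$ be a set of candidate centers, and let $\sigma$ be a list of edges that includes $E(Y,C)$.

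- $\mathrm{Pick}(\sigma,Y,C,\beta)$ finds the shortest prefix of $\sigma$ in which some $c\in C$ has edges to $\beta$ points of $Y$. It returns $c$ and these $\beta$ points.
- $\mathrm{Greedy}(\sigma,Q,C,\beta)$ starts with $Y=Q$ and calls Pick $k$ times, deleting the $\beta$ returned points from $Y$ each time. It returns the set $Z$ of centers found, the leftover set $Q'$, and the length $P$ of the last prefix.

Since $Y$ shrinks, the last prefix in Greedy is the longest. Define
$$\mathrm{cov}(Y,C,t)=\max_{T\subseteq C,\ |T|\le k}\big|\{v\in Y\setminus T:\ d(v,T)\le t\}\big| .$$

**Lemma 3.4.** Suppose $\sigma$ satisfies (1) and $\mathrm{cov}(Y,C,t)\ge k\beta+\Delta$ for an integer $\Delta\ge D$. If Pick finds a prefix of length $P$, then the first $P+\Delta-D$ edges of $\sigma$ exist and have length at most $t$.

## 4 Universal Clustering

### 4.1 Probabilistic Noise

**Overview.** Persistent noise prevents us from reliably finding the nearest center of a point, so we aim for less. Let $\tau(Y,C)$ be the least $t$ such that some set of at most $k$ candidates in $C$ is within distance $t$ of at least $\epsilon|Y|$ points of $Y$. In particular,
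$$\mathrm{cov}(Y,C,\tau(Y,C))\ge\epsilon|Y|-k.\tag{2}$$

Each *phase* opens at most $k$ centers and removes an $\Omega(\epsilon)$ fraction of the active set $U$. It never assigns a point at distance greater than $\tau(U,C)$. The inaccuracy of Sort therefore reduces the number of points assigned, but never increases their distances.

The centers and the band come from a sample $Q$. This sample is then set aside until a final stage, which keeps the number of sessions per pair constant.

**Algorithm 1: Universal-Cluster** (for $\epsilon\le1/4$)

1. Set $s=400kb/\epsilon$, $U=V$ and $A=\emptyset$.
2. While $|U|>s$ and $|A|\le\epsilon|U|$, run a phase:
   - (a) Set $C=V$. Include each point of $U$ in $Q$ independently with probability $q=s/|U|$.
   - (b) Set $C'=C$.
   - (c) Let $\sigma=\mathrm{Sort}(E(Q,C'))$ and $(Z,Q',P)=\mathrm{Greedy}(\sigma,Q,C',b)$. Open $Z$.
   - (d) Move $Q$ from $U$ to $A$. Assign the points of $U\cap Z$ to themselves and remove them from $U$.
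   - (e) Let $B$ consist of positions $P+D+1,\dots,P+D+L$ of $\sigma$, and start a new session. For each $v\in U$, run $\mathrm{Test}(vc,B,L)$ for the centers $c\in Z$ in turn. At the first acceptance, assign $v$ to $c$ and remove it from $U$.
3. Set $W=U\cup A$, $C=V$ and $\sigma=\mathrm{Sort}(E(W,C))$.
4. While $|W|>4(k+D)/\epsilon$, call $\mathrm{Pick}(\sigma,W,C,\lceil\epsilon|W|/(4k)\rceil)$. Open the returned center, assign the returned points to it, and remove them from $W$.
5. Open the remaining points of $W$ and assign them to themselves.

If a step cannot be carried out, the algorithm stops and fails. Section 5 will change the choices of $C$ and $C'$.

During a phase, a pair of edges is eligible if one of its endpoints is in $Q$. In step 3 every pair is eligible. A pair has at most four endpoints, and the samples are disjoint. A phase has two sessions here and four in Section 5. Hence a pair is eligible at most $4\cdot4+1=17$ times, and Lemma 3.1 applies.

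**Theoretical Guarantees.** In the next two lemmas, $U$ is the active set at the start of a phase, $m=|U|$ and $\tau=\tau(U,C)$.

**Lemma 4.1.** W.h.p. the sample has the following properties.

1. $s/2\le|Q|\le2s$ and $\mathrm{cov}(Q,C,\tau)\ge100kb$.
2. For all $t$ and all $Z\subseteq V$ with $|Z|\le k$, if $kb$ points of $Q$ are within distance $t$ of $Z$, then so are at least $\epsilon m/800$ points of $U$.
3. For every $c\in V$ and interval $I$, the set $Y=\{v\in U:d(v,c)\in I\}$ satisfies $q|Y|\le2|Y\cap Q|+b$.

**Lemma 4.2.** Suppose these properties hold and $\mathrm{cov}(Q,C',\tau)\ge3kb$. Then w.h.p. every point assigned in the phase is within distance $\tau$ of its center, and at least $\epsilon m/3200$ points leave $U$. Given (1), step 2(e) makes $O(m(k+\log n))$ expected comparisons.

**Theorem 4.3.** Let $p<1/2$, let $\epsilon\in(0,1]$, and let $d$ be any dissimilarity. W.h.p., Algorithm 1 with parameter $\epsilon/4$ returns a $(1+\epsilon)$-universal clustering with $O(\frac k\epsilon\log\frac nk)$ centers, using $O(nk\epsilon^{-3}\log^3n)$ queries and polynomial time.

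### 4.2 Adversarial Noise

Here sessions and bands are unnecessary. We replace Sort by Trevisan's algorithm [20] and carry out step 2(e) with a second sort.

**Theorem 4.4.** Under adversarial noise, there is a polynomial-time algorithm with the following guarantee for any dissimilarity and any $\epsilon\in(0,1]$. With probability $1-O(1/n)$, it makes $O(nk\epsilon^{-3}\log^4n)$ queries, opens $O(\frac k\epsilon\log\frac nk)$ centers, and achieves
$$N_\pi\big((1+\mu)^8t\big)\le(1+\epsilon)N_T(t)\qquad\text{for all } t\ge0 \text{ and } |T|\le k.$$

## 5 $k$-median and $k$-means Clustering

**Overview.** Algorithm 1 considers all $n$ candidates in every phase and spends about $k\log^2n$ queries on each. We reduce both quantities.

**Restricting the candidates.** Give the points the indices $n,n-1,\dots,1$ in the order in which they are assigned, and put $\theta=\epsilon^z$. Suppose $w$ points are unassigned at step 2(a) or step 3. We now let $C$ consist of the open centers and the points of index at most $w/\theta$. The latter include all unassigned points.

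Any other point was assigned much earlier, and its center can stand in for it. This is the only place where the algorithm relies on the triangle inequality.

**Shortlist.** In step 2(b) we now set $C'=\mathrm{Shortlist}(Q,C)$. This procedure runs Greedy on a few random candidates. Either their solution is already good enough, or the candidates we need would improve on it. Few candidates can improve on a random sample, and a sequential test discards the others quickly.

Let $a=\lceil1600(k+b)/\epsilon\rceil$. Let $\ell$ be the least integer with $\ell\ge h/\gamma$ and $e^{-\gamma^2\ell/2}\le b/(4s)$. Then $\ell=O(\log(k/\epsilon))$, and $\ell\le L$ because $s<n$ whenever a phase is run.

**Algorithm 2: Shortlist$(Q,C)$**

1. Let $C_0$ contain one arbitrary candidate, and each other candidate independently with probability $1/b^2$.
2. Let $\sigma_0=\mathrm{Sort}(E(Q,C_0))$ and $(Z_0,Q',P)=\mathrm{Greedy}(\sigma_0,Q,C_0,4b)$.
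3. Let $B$ consist of positions $P-D-L+1,\dots,P-D$ of $\sigma_0$, and start a new session.
4. Give each $c\in C$ a credit of $a$, and repeat the following for it up to $\lceil sb\rceil$ times:
   - Draw $u\in Q'$ uniformly at random and subtract $1$ from the credit.
   - If $u\ne c$ and $\mathrm{Test}(uc,B,\ell)$ accepts, add $r=|Q'|/(10b)$. Reuse the outcome if $uc$ was already tested.
   - If the credit is at most $0$, discard $c$ and move to the next candidate.
5. Return $C_0$ together with all candidates that were not discarded.

**Theoretical Guarantees.** A useful candidate may be discarded with constant probability. We show that enough useful candidates survive together.

**Lemma 5.1.** Suppose property 1 of Lemma 4.1 holds. Then w.h.p. $\mathrm{cov}(Q,C',\tau)\ge3kb$. Outside failure events of probability $O(n^{-10})$, Shortlist and the sort in step 2(c) make
$$O\big(|C|(k+\log n)/\epsilon+s^2b^3+\sqrt n\log n\big)$$
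comparisons in expectation.

**Theorem 5.2.** Fix $p<1/2$ and $z\ge1$. There is a polynomial-time algorithm that, for every metric and every $\epsilon\in(0,1]$, returns w.h.p. a $(1+\epsilon)$-approximation with $O(\frac k\epsilon\log\frac nk)$ centers. Its expected number of queries is
$$O\Big(n(k+\log n)\,\epsilon^{-2}\log\tfrac2\epsilon\;+\;k^2\epsilon^{-6-z}\log^6n\Big).$$

The order of assignment also bounds how much each point can contribute to any solution. This allows importance sampling without knowing a single distance.

**Corollary 5.3.** In every metric, $O(n(k+\log n)+k^2\log^6n)$ expected queries suffice to compute a weighted set of $O(k^2\epsilon^{-2}\log^2n)$ points with the following property. W.h.p., for every $T\subseteq V$ with $|T|\le k$, its weighted cost is $(1\pm\epsilon)\,\mathrm{cost}_z(T)$.

## 6 Lower Bounds

To bound the number of centers, we construct many metrics that order the edges identically but need disjoint sets of centers.

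**Theorem 6.1.** Fix $z\ge1$ and let $k\ge2$. Suppose a randomized algorithm with unlimited access to a perfect oracle opens at most $K$ centers. Suppose that on every $n$-point metric it returns an $\alpha$-approximation with probability at least $1/2$.

1. For every $\alpha\ge1$, we have $K\ge\frac{k-1}{8}\lfloor\log_{\lceil5\alpha\rceil}(n/k)\rfloor$.
2. If $\alpha=1+\epsilon$ with $(k/n)^{1/4}\le\epsilon\le1/40$, then $K=\Omega(\frac k\epsilon\log\frac nk)$.

**Theorem 6.2.** Let $k\ge2$, let $\alpha$ be finite, and let every answer be wrong with probability exactly $p\in(0,1/2)$. Suppose an algorithm opens at most $n/4$ centers, and on every metric returns an $\alpha$-approximation with probability at least $3/4$. Then on some metric it makes $\Omega(n(k+\log n))$ expected queries.

## 7 Conclusion

Persistently noisy comparisons suffice for $(1+\epsilon)$-approximate $k$-median and $k$-means in every metric. In the ranges stated above, this takes $\Theta(\frac k\epsilon\log\frac nk)$ centers and $\Theta_\epsilon(n(k+\log n))$ queries.

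We have not determined the best dependence of the query bound on $\epsilon$, or the best power of $1+\mu$ under adversarial noise. Our running time under probabilistic noise has a large exponent, inherited from Lemma 3.2. The faster sorter of [11] does not tolerate the error rate produced by Lemma 3.1.

## A Robust Comparison Primitives

**Proof of Lemma 3.1.** For each pair of edges, draw a ticket uniformly from $\{1,\dots,17\}$ and hide it from the rest of the algorithm. Define answers $x_1,\dots,x_{17}$ as follows. The one indexed by the ticket is the oracle's answer, and the others are fair coins. The $j$-th session in which the pair is eligible uses $x_j$.

Encode a correct answer by $+1$ and a wrong one by $-1$. Let the oracle be correct on this pair with probability $1/2+\beta$, where $\beta\ge1/2-p$. Averaging over the ticket gives
$$\Pr[x_1,\dots,x_j]=2^{-j}\Big(1+\frac{2\beta}{17}\sum_{i\le j}x_i\Big).$$
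Therefore
$$\Pr[x_j=1\mid x_1,\dots,x_{j-1}]=\frac12+\frac{\beta/17}{1+\frac{2\beta}{17}\sum_{i<j}x_i}\ge\frac12+\frac\beta{34}.$$

Let the history consist of the algorithm's earlier random choices and the answers to all pairs eligible in earlier sessions. Fixing the history fixes an initial segment of each answer vector and imposes no other condition. The vectors of different pairs are independent, so they remain independent. ∎

**Proof of Lemma 3.3.** Tests of different edges outside $B$ use disjoint pairs, which gives independence. Let $X_i$ be the number of answers "$e$ is longer" minus the number of other answers, among the first $i$ comparisons.

If $e$ is short, then $\big(\frac{1+2\gamma}{1-2\gamma}\big)^{X_i}$ is a supermartingale. So $X_i$ reaches $h$ with probability at most $(1-2\gamma)^h\le e^{-2}$.

If $e$ is long, then $\mathbb E X_i\ge2\gamma i$. For $i\ge h/\gamma$, Hoeffding's inequality gives $\Pr[X_i<h]\le e^{-\gamma^2i/2}$. Taking $i=\ell$ bounds the acceptance probability, and summing over $i$ bounds the expected cost. ∎

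**Proof of Lemma 3.4.** Take a set $T$ attaining $\mathrm{cov}(Y,C,t)$. Join $k\beta+\Delta$ covered points of $Y\setminus T$ to their nearest points in $T$. These edges are distinct and have length at most $t$.

Suppose the first $k\beta$ of them in $\sigma$ end at position $P_0$. Some point of $T$ has $\beta$ of these edges, so $P\le P_0$. The last chosen edge is at position at least $P_0+\Delta$. By (1), it is longer than every edge at position at most $P+\Delta-D$. ∎

## B Universal Clustering

**Proof of Lemma 4.1.** All three parts follow from Chernoff bounds.

1. We have $\mathbb E|Q|=s$. By (2), some fixed $T\subseteq C$ covers at least $\epsilon m-k\ge\epsilon m/2$ points of $U\setminus T$ within distance $\tau$. The expected number of these in $Q$ is at least $\epsilon s/2=200kb$.
2. There are at most $(n+1)^{k+1}$ sets of the form $\{v\in U:d(v,Z)\le t\}$. One of size below $\epsilon m/800$ has expected intersection with $Q$ below $kb/2$. Its intersection reaches $kb$ with probability at most $e^{-kb/6}$.
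3. There are at most $n^3$ nonempty sets $Y$ of this form. The claim is trivial if $q|Y|\le b$. Otherwise it fails with probability at most $e^{-b/8}$. ∎

**Proof of Lemma 4.2.** Assume that $\sigma$ satisfies (1).

*Distances.* Before the last call to Pick, fewer than $kb$ points have been deleted from $Q$. The remaining set $Y$ has $\mathrm{cov}(Y,C',\tau)\ge2kb\ge kb+2D+L$. By Lemma 3.4, the band exists and its edges have length at most $\tau$. W.h.p. no long edge is accepted, so every assignment has length at most $\tau$.

*Progress.* Let $t_0$ be the largest length in the first $P$ positions. By (1), every edge of length at most $t_0$ is short. Greedy found $kb$ points of $Q$ within distance $t_0$ of $Z$. By property 2, at least $\epsilon m/800\ge kb/2$ points of $U$ are within distance $t_0$ of $Z$.

Each such point lies in $Q\cup Z$ and leaves $U$, or has a short edge to $Z$. In the latter case it leaves with probability at least $1/2$, independently of the others. So w.h.p. at least a quarter of these points leave.

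*Cost.* Long edges cost $O(k)$ per point in expectation. A point tests at most two short edges in expectation, at cost at most $L$ each.

By (1), fewer than $2D+L<b$ edges of $\sigma$ are ambiguous. They account for at most $2b$ pairs in $Q\times Z$. Apply property 3 to each $c\in Z$, with $I$ the interval spanned by the band. The number of ambiguous pairs in $U\times Z$ is then at most $(4b+kb)/q\le m$. Each costs at most $L$. ∎

**Proof of Theorem 4.3.** Here $\epsilon\le1/4$ denotes the parameter of the algorithm. There are at most $n$ phases, so we may assume that the conclusions above hold in all of them, and that step 3 satisfies (1).

*Centers and queries.* By Lemma 4.2 there are $R=O(\frac1\epsilon\log\frac nk)$ phases, and each opens at most $k$ centers. Each call in step 4 removes at least an $\epsilon/(4k)$ fraction of $W$, so there are $O(\frac k\epsilon\log\frac nk)$ calls. Step 5 opens $O((k+\log n)/\epsilon)$ centers, and $k+\log n=O(k\log\frac nk)$.

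When the phases end, we have $|A|\le2sR$ and $|U|\le\max\{s,|A|/\epsilon\}$. Hence at step 3,
$$|W|=O(k\epsilon^{-3}\log^2n).\tag{3}$$
The sorts make $O((sR+|W|)\,n\log n)$ comparisons, and the tests make at most $RnkL$. This gives the query bound.

*Distances.* In step 4 we have $\epsilon|W|>4(k+D)$. With $\beta=\lceil\epsilon|W|/(4k)\rceil$, this implies $\epsilon|W|-k\ge k\beta+D$. By (2) and Lemma 3.4, each call assigns points at distance at most $\tau(W,C)$.

Index the points $n,\dots,1$ in the order of assignment, and let $\rho_j$ be the distance from point $j$ to its center. Fix any $T$ with $|T|\le k$. For $0<x\le n$, let $\delta(x)$ be the $\lceil x\rceil$-th largest of the numbers $d(v,T)$, and let $\delta(x)=0$ for $x>n$. Fewer than $x$ points are farther than $\delta(x)$ from $T$.

If $\rho_j>0$, then point $j$ is assigned by a phase or by a call in step 4. Suppose that phase or call starts with $w\ge j$ unassigned points. Its working set $Y$, which is $U$ or $W$, satisfies $(1-\epsilon)w\le|Y|\le w$. Since $(1-\epsilon)w-(1-2\epsilon)w=\epsilon w$, we obtain
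$$\rho_j\le\tau(Y,C),\quad\text{and at least }\epsilon|Y|\text{ points of }Y\text{ are within }\delta((1-2\epsilon)j)\text{ of }T.\tag{4}$$

As $T\subseteq C=V$, it follows that $\rho_j\le\delta((1-2\epsilon)j)$. Thus $\rho_j>t$ implies $N_T(t)\ge(1-2\epsilon)j$, and so $N_\pi(t)\le N_T(t)/(1-2\epsilon)$. Replacing $\epsilon$ by $\epsilon/4$ completes the proof. ∎

**Proof of Theorem 4.4.** Theorem 1.5 of [20] concerns $N$ numbers whose comparisons are adversarial when they differ by at most $1$. With $O(N\log^2N)$ comparisons, and with probability at least $1-N^{-2}$, it finds an order in which no number exceeds a later one by more than $4$.

Apply it to the logarithms of the lengths to base $1+\mu$, padding to at least $n$ items. Each edge is then at most $\kappa=(1+\mu)^4$ times as long as any later edge.

Run Algorithm 1 with this sorter, with $D=1$, and with $b$ a large multiple of $\log n$. Replace step 2(e) by the following. Sort $E(U,Z)$ and scan it from the start, assigning each point along its first edge. Stop once at least $\epsilon m/800$ points have left $U$ in this phase, counting those removed in step 2(d).

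As in Lemma 3.4, every prefix found by Pick ends no later than some edge of length at most the current $\tau$. Its edges therefore have length at most $\kappa\tau$. This handles step 4.

In a phase, property 2 of Lemma 4.1 now gives at least $\epsilon m/800$ points of the initial $U$ within distance $\kappa\tau$ of $Z$. Each of them leaves in step 2(d) or has an edge of length at most $\kappa\tau$ in the scanned list. The scan stops no later than the last such edge, so its assignments have length at most $\kappa^2\tau$.

The proof of Theorem 4.3 now gives $\rho_j\le\kappa^2\delta((1-2\epsilon)j)$, the same number of centers, and one more factor $\log n$ in queries. There are $O(n)$ sorts, so the failure probability is $O(1/n)$. ∎

## C $k$-median and $k$-means Clustering

**Proof of Lemma 5.1.** Greedy can be carried out because $|Q|>4kb$ and $C_0\ne\emptyset$. The band exists because $P\ge4b$. Assume that $\sigma_0$ satisfies (1). For the analysis, draw the outcomes and costs of all tests at the start of the session, before the random draws of step 4.

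*Coverage, case 1: some edge of $B$ has length at most $\tau$.* By (1), at most $2D+L$ of the first $P$ edges are longer than $\tau$. Greedy covered $4kb$ points using this prefix. At least $4kb-k$ of them lie outside $Z_0$, and these use distinct edges. Hence
$$\mathrm{cov}(Q,C_0,\tau)\ge4kb-k-(2D+L)\ge3kb.$$

*Coverage, case 2: all edges of $B$ are longer than $\tau$.* Let $T$ attain $\mathrm{cov}(Q,C,\tau)\ge100kb$. At least $96kb$ of the points it covers lie in $Q'\setminus T$. Join each of them to its nearest point of $T$. These edges are distinct and short, so w.h.p. at least $24kb$ of them are accepted.

Fix the test outcomes, and let $y_c$ count these accepted edges at $c\in T$. The candidates with $y_c<20b$ account for fewer than $20kb$ edges.

Consider a candidate with $y_c\ge20b$. Each of its draws earns the reward $r$ with some probability $\varphi\ge y_c/|Q'|$, so $\varphi r\ge2$. If $X$ is the change in credit in one draw, then
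$$\mathbb E\,e^{-\varphi X/2}=e^{\varphi/2}\big(1-\varphi(1-e^{-\varphi r/2})\big)\le e^{\varphi/2-\varphi(1-1/e)}\le1.$$
By the maximal inequality for supermartingales, $c$ is discarded with probability at most $e^{-\varphi a/2}\le e^{-ay_c/(4s)}$.

The draws of different candidates are independent. So a given set of such candidates with $\sum y_c\ge kb$ is entirely discarded with probability at most
$$e^{-akb/(4s)}=e^{-a\epsilon/1600}\le e^{-k-b}.$$
There are at most $2^k$ such sets. Thus w.h.p. the surviving members of $T$ account for at least $24kb-20kb-kb=3kb$ edges, as required.

*Heavy candidates.* Call $c\in C$ *heavy* if at least $4b$ of its edges to $Q'$ are not long, and *light* otherwise. By (1), every edge of $\sigma_0$ at position $P$ or later is long. By the minimality of the last prefix in Greedy, no member of $C_0$ has edges to $4b$ points of $Q'$ in the first $P-1$ positions. So no member of $C_0$ is heavy.

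The set of heavy candidates is determined by $Q'$ and the longest edge of $B$. Given $Q$, it therefore belongs to a fixed family of at most $2^{2s}n^2$ sets. The sample $C_0$ misses a given set of more than $3sb^2$ candidates with probability at most $e^{-3s}$. By a union bound, w.h.p. there are at most $3sb^2$ heavy candidates. Each costs at most $2s\ell$ comparisons, for a total of $O(s^2b^3)$.

*Light candidates.* The expected number of accepted long edges from a candidate to $Q'$ is at most $2s\cdot b/(4s)=b/2$. So w.h.p. every light candidate has at most $5b$ accepted edges. Its credit then has drift at most $-1+5br/|Q'|=-1/2$ and never falls below $-1$. By Wald's identity it makes at most $2(a+1)$ draws in expectation. By Markov's inequality it survives with probability at most $2(a+1)/(sb)$.

By Wald's identity again, its expected cost is at most $2(a+1)$ times the average cost of its tests over $u\in Q'$. By Lemma 3.3, this average has expectation at most $O(1)+4b\ell/|Q'|$. This is $O(1)$, because $|Q'|\ge s/4=100kb/\epsilon$ and $\ell=O(\log(k/\epsilon))$. Light candidates therefore cost $O(a|C|)$ in total.

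*Sorting.* Outside the failure events,
$$\mathbb E|C'|\le1+|C|/b^2+3sb^2+2(a+1)|C|/(sb).$$
Since $C_0\subseteq C'$, the two sorts make $O((s|C'|+\sqrt n)\log n)$ comparisons. Substituting $s/b=400k/\epsilon$ and $a=O((k+\log n)/\epsilon)$ gives the bound. ∎

**Proof of Theorem 5.2.** Run Algorithm 1 with the two changes of Section 5, and let $\epsilon$ denote its parameter. Lemma 5.1 supplies the hypothesis of Lemma 4.2. The bounds on $R$ and on the number of centers, and statements (3) and (4), therefore hold as before.

*Approximation.* For $x>0$, let $\bar\rho(x)=\max\{\rho_i:i>x\}$, with value $0$ if $x\ge n$. Fix $T$ with $|T|\le k$ and a point $j$ with $\rho_j>0$. Let $C$ be the candidate set in use when $j$ is assigned.

At least $j$ points were unassigned when $C$ was defined. So every $c\in T\setminus C$ was already assigned and has index greater than $j/\theta$. It follows that $\pi(c)\in C$ and $d(c,\pi(c))\le\bar\rho(j/\theta)$. Replace each such $c$ by $\pi(c)$. Then (4) and the triangle inequality give
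$$\rho_j\le\delta((1-2\epsilon)j)+\bar\rho(j/\theta).$$

Both functions on the right are nonincreasing, so for all $x>0$,
$$\bar\rho(x)\le\delta((1-2\epsilon)x)+\bar\rho(x/\theta).$$
Take $L_z$ norms on $(0,\infty)$. Minkowski's inequality yields
$$\|\bar\rho\|_z\le(1-2\epsilon)^{-1/z}\|\delta\|_z+\theta^{1/z}\|\bar\rho\|_z .$$

Now $\theta^{1/z}=\epsilon$ and $\|\delta\|_z^z=\mathrm{cost}_z(T)$. Also $\bar\rho\ge\rho_j$ on $(0,j)$. Hence
$$\mathrm{cost}_z(\pi)\le\|\bar\rho\|_z^z\le\frac{\mathrm{cost}_z(T)}{(1-2\epsilon)(1-\epsilon)^z}.\tag{5}$$
Scaling $\epsilon$ by a constant that depends on $z$ gives the ratio $1+\epsilon$.

*Queries.* After $i$ phases, $|U|\le n(1-\epsilon/3200)^i$. A phase starts with at most $2|U|$ unassigned points and at most $kR$ open centers. Summing over the phases,
$$\sum|U|=O(n/\epsilon),\qquad\sum|C|\le kR^2+\sum_{i\ge0}\min\Big\{n,\tfrac{2n}{\theta}\big(1-\tfrac{\epsilon}{3200}\big)^i\Big\}=kR^2+O\big(\tfrac n\epsilon\log\tfrac2\epsilon\big).$$
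By Lemmas 4.2 and 5.1, the expected cost of the phases is
$$O\big(n(k+\log n)\epsilon^{-2}\log\tfrac2\epsilon+k^2\epsilon^{-3}\log^6n\big).$$

In step 3 we have $|C|\le kR+|W|/\theta$. By (3), that sort costs $O(k^2\epsilon^{-6-z}\log^5n+\sqrt n\log n)$. Finally, the oracle is queried at most once per pair, so fewer than $n^4$ times in any run. Failure events therefore add $O(1)$ to the expectation. ∎

**Proof of Corollary 5.3.** Run the algorithm of Theorem 5.2 with constant accuracy. Let $j(v)$ be the index of $v$, and let $K(v)$ be the set of points with the same center as $v$. By (5), we have $j\rho_j^z\le\|\bar\rho\|_z^z=O(\mathrm{cost}_z(T))$ for all $j$ and all $|T|\le k$.

For $u\in K(v)$, we have $d(v,T)\le\rho_{j(v)}+\rho_{j(u)}+d(u,T)$. Raising this to the power $z$ and averaging over $u$ gives
$$d(v,T)^z=O(\psi(v))\cdot\mathrm{cost}_z(T),\qquad\psi(v)=\frac1{j(v)}+\frac1{|K(v)|}\Big(1+\sum_{u\in K(v)}\frac1{j(u)}\Big).$$

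The algorithm knows $\psi$, and $\Psi=\sum_v\psi(v)\le|S|+O(\log n)=O(k\log n)$. Draw $M$ points independently with probabilities $\psi(v)/\Psi$, and give each the weight $\Psi/(M\psi(v))$.

For fixed $T$, the weighted cost has mean $\mathrm{cost}_z(T)$, and each term is $O(\Psi/M)$ times this mean. Its relative error exceeds $\epsilon$ with probability at most $2e^{-\Omega(\epsilon^2M/\Psi)}$. Choose $M=\Theta(\Psi k\epsilon^{-2}\log n)$ and take a union bound over the at most $n^k$ sets $T$. ∎

## D Lower Bounds

We describe the instances as pseudometrics and perturb them as follows. Fix a numbering of the edges, and add $\eta(1+i/n^2)$ to the length of the $i$-th edge. The added values lie in $[\eta,2\eta]$, so they form a metric. For small $\eta$, the sum is a metric with distinct lengths, in which ties are broken by the numbering. There are finitely many instances and clusterings, so a small enough $\eta$ preserves all strict inequalities between costs used below.

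**Proof of Theorem 6.1.** In both parts, the points lie in levels $0,1,\dots,I$. Each positive level consists of $k-1$ groups, and level $0$ holds all remaining points. The level of an edge is the larger of the levels of its endpoints.

We divide the edges into lexicographically ordered classes and number them consistently with this order. In every instance, length is a nondecreasing function of the class. So after perturbation all instances order the edges identically, and the algorithm has the same output distribution on all of them.

It therefore suffices to show that every small set $S$ fails on at least $3/4$ of the instances, even when each point uses its nearest center. Some instance then has failure probability at least $3/4$.

*Part 1.* Let $\Lambda=\lceil5\alpha\rceil$ and $I=\lfloor\log_\Lambda(n/k)\rfloor$, and assume $I\ge1$. Groups of level $i$ have $\Lambda^{I-i}$ points, which leaves level $0$ nonempty. An edge inside a group of level $i$ has class $(i,1)$. Every other edge of level $i$ has class $(i,2)$.

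In instance $i\in\{1,\dots,I\}$, the classes up to $(i,1)$ have length $0$, and all others have length $1$. The zero-length edges form disjoint cliques, so this is a pseudometric. One center in level $0$ and one in each group of level $i$ give cost at most $2(k-1)\Lambda^{I-i-1}$.

Let $|S|\le(k-1)I/8$. For at least $3/4$ of the values of $i$, the set $S$ misses at least half of the groups of level $i$. In instance $i$ it then costs at least $(k-1)\Lambda^{I-i}/2$. This is $\Lambda/4>\alpha$ times the bound above.

*Part 2.* Put
$$J=\Big\lfloor\frac1{40\epsilon}\Big\rfloor,\qquad I=\Big\lfloor\frac14\log_2\frac nk\Big\rfloor,\qquad w_i=16IJ\,2^{I-i}.$$
A group of level $i$ consists of $J$ single points called *hubs*, and $J$ *blocks* of $w_i$ points each. Hubs and blocks are numbered $1,\dots,J$.

The number $M_i$ of points in levels $i$ and above is at most $4(k-1)Jw_i$. In particular $M_1\le32kJ^24^I\le n/50$, because $\epsilon^{-2}$ and $4^I$ are both at most $\sqrt{n/k}$. So level $0$ is nonempty.

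Within a group of level $i$, the edges from hub $j$ to blocks $1,\dots,j$ have class $(i,j)$. All other edges of level $i$ have class $(i,J+1)$. There is one instance $(i,j)$ for each $1\le i\le I$ and $1\le j\le J$:

- edges of level below $i$ have length $0$;
- classes $(i,1),\dots,(i,j)$ have length $1$;
- all other edges have length $2$.

The levels below $i$ collapse to one point at distance $2$ from all others, and the remaining lengths lie in $\{1,2\}$. So this is a pseudometric. Let $T$ consist of a point of level $0$ and hub $j$ of every group of level $i$. Then
$$\mathrm{cost}_z(T)\le2^zM_i-(2^z-1)\,w_i(k-1)j.$$

Let $|S|\le(k-1)IJ/8$. Different instances use disjoint sets of hubs in $T$. So for at least $3/4$ of the instances, $S$ contains at most half of these hubs. Fix such an instance $(i,j)$.

For a group $g$ of level $i$, let $j_g$ be the largest index at most $j$ of a hub of $g$ that lies in $S$, or $0$ if there is none. Then $\sum_gj_g\le(k-1)(j-\frac12)$.

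Consider a point of level at least $i$ that is neither in $S$ nor a hub of level $i$. It pays $1$ if it lies in one of the first $j_g$ blocks of a group $g$ of level $i$, and $2^z$ otherwise. Hence
$$\mathrm{cost}_z(S)\ge2^z\big(M_i-|S|-(k-1)J\big)-(2^z-1)\,w_i\sum_gj_g.$$

Using $2^z-1\ge2^{z-1}$ and $w_i\ge16IJ$, we get
$$\mathrm{cost}_z(S)-\mathrm{cost}_z(T)\ge2^z(k-1)\Big(\frac{w_i}4-2IJ\Big)\ge\frac{2^z(k-1)w_i}8\ge\frac{2^zM_i}{32J}>\epsilon\,\mathrm{cost}_z(T).$$
Thus $K>(k-1)IJ/8=\Omega(\frac k\epsilon\log\frac nk)$. ∎

**Proof of Theorem 6.2.** Give the points labels from a set of at most $k$ values. Put distance $0$ between equal labels and $1$ between different labels, and perturb using a numbering that does not depend on the labels. For small $\eta$, an $\alpha$-approximation must map every point to a center with the same label. Call such an output *consistent*.

Let $F$ be four times the worst-case expected number of queries, and stop the algorithm if it tries to exceed $F$ queries. It is then consistent with probability at least $1/2$. We bound $F$ in two ways.

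*The bound $\Omega(nk)$, for $k\ge64$.* Choose the labels independently and uniformly from $k$ values. A quadruplet query can be simulated by two tests of label equality and a private coin. At the end, also test each $v\notin S$ against $\pi(v)$. This makes at most $F'=2F+n$ tests.

Call a point *fresh* while it has been in fewer than $k/2$ tests, all of them negative. Given the history and all other labels, the label of a fresh point is uniform over more than $k/2$ values. So a test involving a fresh point is positive with probability at most $2/k$.

In expectation, at most $4F'/k$ points therefore have a positive test while fresh. At most $4F'/k$ points are in $k/2$ or more tests. In a consistent run, at least $3n/4$ points have a positive test. Hence $8F'/k\ge3n/8$, which gives $F\ge nk/64$.

*The bound $\Omega(n\log n)$, for $k\ge2$.* Choose the labels independently and uniformly from two values. Fix the algorithm's coins so that it is still consistent with probability at least $1/2$. A transcript now determines the output.

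Each query involves at most four points. So for any transcript, at least $n/4$ points lie outside $S$ and appear in at most $8F/n$ queries. Let $v$ be such a point, and let $x$ be a labeling for which the output is consistent. Flipping the label of $v$ multiplies the probability of the transcript by at least $\lambda^{-8F/n}$, where $\lambda=(1-p)/p$.

After the flip, $v$ is the only point whose label differs from that of its center. So the new labeling makes the output inconsistent, and it determines the pair $(x,v)$. Summing over transcripts, labelings and points,
$$\Pr[\text{inconsistent}]\ge\frac n4\,\lambda^{-8F/n}\,\Pr[\text{consistent}].$$
It follows that $\lambda^{8F/n}\ge n/4$, so $F=\Omega(n\log n)$. Together the two bounds give $F=\Omega(n(k+\log n))$ for every $k\ge2$. ∎
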